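\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,dsfont}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Y}{\mathbf Y}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\bfI}{\mathbf I}
\newcommand{\one}{\mathbf 1}
\newcommand{\1}{\mathds 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dint}{\,\mathrm d}
\newcommand{\cid}{\stackrel{\rm d}{\rightarrow}}
\newcommand{\cip}{\stackrel{\P}{\rightarrow}}
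\newcommand{\ol}{\overline}
\allowdisplaybreaks

\begin{document}
\title[Self-normalized random matrices with arbitrary entries]{Characteristic polynomial and spectral radius of self-normalized random matrices with arbitrary entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Y_n$ be obtained from an $n\times n$ matrix with i.i.d.\ complex entries by dividing each row by its Euclidean norm. We determine the asymptotic behavior of $\det(\bfI-z\Y_n)$ on the unit disk with no assumption on the entry law, which may depend on $n$. Every limit is a linear factor, governed by the expected row sum $m_n$, times an explicit zero-free function with a Gaussian and a Poisson part. The polynomial converges in distribution if and only if $\Tr\Y_n$ does. This removes the symmetry and regular variation hypotheses from a theorem of Fran\c{c}ois, Heiny and Hu. Our approximation holds close enough to the unit circle to give lower bounds on eigenvalues as well: the ratio of the spectral radius to $\max(1,|m_n|)$ tends to one in probability, uniformly over all entry laws. For regularly varying entries we compute the limit, and we find that skewness can create an outlier even when the entries are centered.
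\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a matrix $M$ outside the closed unit disk are the reciprocals of the zeros of $\det(\bfI-zM)$ inside the disk. Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG} used this to exclude outliers for matrices with centered i.i.d.\ entries of finite variance, by showing that the determinant converges to the exponential of a Gaussian series. Poisson series take over in sparse models, such as Bernoulli matrices \cite{Coste} and sums of random permutations \cite{CLZ}.

Fran\c{c}ois, Heiny and Hu \cite{FHH} connected these two behaviors through the \textit{self-normalized} matrix $\Y_n$, which is an i.i.d.\ matrix with its rows rescaled to unit length. They assume that the entries are real and symmetric, and either regularly varying with index $\alpha\in[0,2)$ or in the domain of attraction of the normal law. They prove that $\det(\bfI-z\Y_n)$ converges to a zero-free random function $F_\alpha$. It follows that the spectral radius $\rho(\Y_n)$ is asymptotically at most one, and they conjecture that it converges to one. Heiny and Louvaris \cite{HL} then found the limiting spectral measure, and deduced the conjecture for real symmetric entries with a bounded density and $\alpha\in(0,2]$. For $\alpha=0$ they show that the limiting measure is $\delta_0$, which gives no lower bound on the spectral radius.

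In this paper the entry law is arbitrary. We show that
\[
 \det(\bfI-z\Y_n)\approx(1-m_nz)\,e^{-L_n(z)}\,,\qquad |z|\le 1-(\log n)^{-7/4}\,,
\]
where $m_n$ is the expected row sum and $L_n$ is an explicit sum over cycles. From this we identify all limits of the characteristic polynomial and obtain a necessary and sufficient condition for its convergence. The limit theorems of \cite{FHH} for $\Y_n$ are special cases in which $m_n=0$. We also deduce that
\[
 \rho(\Y_n)/\max(1,|m_n|)\cip1\,.
\]
In particular, the conjecture of \cite{FHH} holds for every symmetric law, including discrete laws and slowly varying tails. It can fail for laws that are centered but not symmetric.

Lower bounds on the spectral radius usually come from the limiting spectral measure, as in \cite{CZ,HL}. We use traces of powers $k\gg\log n$ instead. This strategy is the one of Bordenave and Zhu \cite{BZ}, who prove a central limit theorem for such a trace in the directed configuration model; a related argument appears in Han \cite{Han}. We implement it differently in two respects. First, we reach high traces through an approximate Newton identity for the coefficients of the determinant. Its proof involves at most four distinct entries of any row, and it needs no tangle-free decomposition. Second, we average over a range of powers, because under very heavy tails a cycle of a prescribed large length and significant weight need not exist.

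\subsection*{The model}
For each $n\ge2$, let $(X_{ij})_{i,j\in[n]}$ be i.i.d.\ complex random variables. Their law may depend on $n$. The matrix $\Y_n$ has entries
\[
 Y_{ij}=\frac{X_{ij}}{\sqrt{|X_{i1}|^2+\dots+|X_{in}|^2}}\,,\qquad i,j\in[n]\,.
\]
As in \cite{HL}, a row that vanishes identically is replaced by an independent, uniformly chosen vector of the canonical basis. For a fixed law other than $\delta_0$, this happens with exponentially small probability. The rows of $\Y_n$ are thus i.i.d.\ unit vectors with exchangeable coordinates. We set
\[
 s_i=\sum_{j=1}^nY_{ij}\,,\qquad m_n=\E[s_1]\,,\qquad v_n=\E|s_1|^2\,,
\]
and we let $\A_n$ be the matrix with entries $A_{ij}=Y_{ij}-s_i/n$. Its rows are again i.i.d.\ and exchangeable, and
\begin{equation}\label{eq:rows}
 \sum_{j=1}^nA_{ij}=0\,,\qquad \sum_{j=1}^n|A_{ij}|^2=1-\frac{|s_i|^2}{n}\le1\,.
\end{equation}

\subsection*{Notation}
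We write $\D$ for the open unit disk, $\one$ for the all-ones column vector, and $(n)_k=n(n-1)\cdots(n-k+1)$. The symbols $\cid$ and $\cip$ stand for convergence in distribution and in probability as $n\to\infty$. For holomorphic functions on $\D$ they refer to local uniform convergence. An event holds \textit{with high probability} if its probability tends to one. Eigenvalues are counted with algebraic multiplicity. Except in Sections~\ref{subsec:explicit} and~\ref{sec:explicit}, constants and thresholds on $n$ do not depend on the entry law. Our statements therefore also apply along subsequences.

\subsection*{Organization of the paper}
The limiting functions are constructed in Section~\ref{subsec:families}, and the results are stated in Sections~\ref{subsec:conv}--\ref{subsec:explicit}. Section~\ref{sec:main_proof} proves the results on the characteristic polynomial from two estimates on cycle sums, which are established in Section~\ref{sec:cycles}. Section~\ref{sec:edge} treats the extreme eigenvalues. Section~\ref{sec:explicit} computes the limits under tail assumptions.

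\section{Main results}

We study the reciprocal characteristic polynomial $p_n(z)=\det(\bfI-z\Y_n)$. Besides $m_n$, its behavior depends on the measure and the number
\[
 \mu_n(\mathrm dx)=n|x|^2\,\P(A_{11}\in\mathrm dx)\,,\qquad \tau_n=n\,\E[A_{11}^2]\,.
\]
By \eqref{eq:rows}, $\mu_n$ is carried by $\ol\D$ and has mass $\sigma_n^2:=1-v_n/n\le1$, and $|\tau_n|\le1$. Every subsequence of $(\mu_n,\tau_n)$ therefore has a convergent subsequence, where measures are given the weak topology.

\subsection{Gauss--Poisson families}\label{subsec:families}

\begin{definition}[Admissible pair]
Let $\mu$ be a measure on $\ol\D$ of mass at most one, and set $\Lambda(\mathrm dx)=|x|^{-2}\1_{\{x\ne0\}}\mu(\mathrm dx)$. For $\tau\in\C$, the pair $(\mu,\tau)$ is \textit{admissible} if $|\tau-\int x^2\dint\Lambda|\le\mu(\{0\})$.
\end{definition}

Every limit point of $(\mu_n,\tau_n)$ is admissible. Indeed, if $\chi:\ol\D\to[0,1]$ is continuous and equals one near zero, then $|\tau_n-\int(1-\chi)\,x^2|x|^{-2}\dint\mu_n|\le\int\chi\dint\mu_n$. It remains to let $n\to\infty$ and then $\chi\downarrow\1_{\{0\}}$.

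\begin{definition}[Gauss--Poisson family]\label{def:family}
Let $(\mu,\tau)$ be admissible. For $q\ge1$, let $\nu_q$ be the image of $q^{-1}\Lambda^{\otimes q}$ under $(x_1,\dots,x_q)\mapsto x_1\cdots x_q$, and let $N_q$ be a Poisson process with intensity $\nu_q$. Let $G_q$ be a centered Gaussian variable in $\C\simeq\mathbb R^2$ with
\[
 q\,\E|G_q|^2=\mu(\ol\D)^q-\Big(\int|x|^2\dint\Lambda\Big)^q\,,\qquad
 q\,\E[G_q^2]=\tau^q-\Big(\int x^2\dint\Lambda\Big)^q\,.
\]
All these objects are independent. Set
\[
 S_{q,1}=G_q+\int w\,(N_q-\nu_q)(\mathrm dw)\,,\qquad
 S_{q,j}=\1_{\{j=2\}}\E[G_q^2]+\int w^j\,N_q(\mathrm dw)\,,\quad j\ge2\,.
\]
The \textit{Gauss--Poisson family} with parameters $(\mu,\tau)$ is $Z_k=\sum_{q|k}q\,S_{q,k/q}$, $k\ge1$.
\end{definition}

Admissibility and the binomial formula give $|\E[G_q^2]|\le\E|G_q|^2$, so $G_q$ exists. The measure $\nu_q$ is carried by $\ol\D$ and integrates $|w|^2$. Hence the Poisson integrals are well defined and have finite exponential moments. Put
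\[
 \kappa_{1,0}=\kappa_{0,1}=0\,,\quad \kappa_{1,1}=\mu(\ol\D)\,,\quad \kappa_{2,0}=\ol{\kappa_{0,2}}=\tau\,,\quad
 \kappa_{a,b}=\int x^a\ol x^{\,b}\dint\Lambda\quad(a+b\ge3)\,.
\]
These numbers have modulus at most one. They determine $(\mu,\tau)$, since the $\kappa_{a+1,b+1}$ are the moments of $\mu$. A joint cumulant of Poisson integrals is the integral of the product of the integrands against the intensity. Adding the terms that come from $G_q$, we find
\begin{equation}\label{eq:cumulants}
 \operatorname{cum}\big(S_{q,j_1},\dots,S_{q,j_r},\ol{S_{q,l_1}},\dots,\ol{S_{q,l_t}}\big)=\frac{\kappa_{a,b}^{\,q}}{q}\,,\qquad a=\sum_ij_i\,,\quad b=\sum_il_i\,.
\end{equation}
Since $k$ has at most $2\sqrt k$ divisors, it follows that
\begin{equation}\label{eq:Zbound}
 \E|Z_k|^2=\Big|\sum_{q|k}\kappa_{k/q,0}^{\,q}\Big|^2+\sum_{q|k}q\,\kappa_{k/q,k/q}^{\,q}\le 4k+k\log(ek)\le5k\log(ek)\,.
\end{equation}
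Therefore
\[
 F_{\mu,\tau}(z)=\exp\Big(-\sum_{k\ge1}\frac{z^k}{k}Z_k\Big)
\]
is almost surely holomorphic and zero-free on $\D$. This construction extends the $\alpha$-Poisson families of \cite{FHH}.

\subsection{Convergence of the characteristic polynomial and traces}\label{subsec:conv}

\begin{theorem}[Convergence for arbitrary entries]\label{thm:main}
Let the entry laws be arbitrary.
\begin{itemize}
\item[(i)] If $(\mu_n,\tau_n)\to(\mu,\tau)$ and $m_n\to m\in\C$, then
\[
 p_n\cid(1-mz)\,F_{\mu,\tau}\,,
\]
and $\Tr[\Y_n^k]\cid m^k+Z_k$ jointly for any finite set of $k\ge1$.
\item[(ii)] If $(\mu_n,\tau_n)\to(\mu,\tau)$ and $|m_n|\to\infty$, then $p_n/m_n\cid-z\,F_{\mu,\tau}$.
\item[(iii)] The following are equivalent: $p_n$ converges in distribution; $\Tr\Y_n$ converges in distribution; the hypothesis of \textup{(i)} holds.
\end{itemize}
\end{theorem}

By compactness, every subsequence has a further subsequence to which (i) or (ii) applies. The theorem thus describes all possible limits.

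We derive it from a quantitative statement. A \textit{cycle} $C$ is a directed cycle on $[n]$ with no repeated vertex and no distinguished starting point. Loops are the cycles of length one. We write $|C|$ for the length of $C$ and $w(C)=\prod_{(i,j)\in C}A_{ij}$ for its weight. Throughout the paper,
\[
 \delta=(\log n)^{-7/4}\,,\qquad K=\lceil(\log n)^3\rceil\,,
\]
and
\[
 S^{(n)}_{q,j}=\sum_{|C|=q}w(C)^j\,,\qquad Z^{(n)}_k=\sum_{q|k}q\,S^{(n)}_{q,k/q}\,,\qquad L_n(z)=\sum_{k=1}^K\frac{z^k}{k}Z^{(n)}_k\,.
\]

\begin{theorem}[Factorization up to the boundary]\label{thm:factor}
Define the entire function $h_n$ by
\begin{equation}\label{eq:factor}
 p_n(z)=\big(1-m_nz+z\,h_n(z)\big)\,e^{-L_n(z)}\,.
\end{equation}
For arbitrary entry laws, with high probability,
\[
 \sup_{|z|\le1-\delta}|h_n(z)|\le(1+|m_n|)\,n^{-1/7}\,.
\]
\end{theorem}

\subsection{The outlier and the spectral radius}

\begin{theorem}[Extreme eigenvalues]\label{thm:edge}
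For arbitrary entry laws, the following hold with high probability.
\begin{itemize}
\item[(i)] $\Y_n$ has at most one eigenvalue $\lambda$ with $|\lambda|>1+4\delta$. Such an eigenvalue satisfies $|\lambda-m_n|\le(1+|m_n|)n^{-1/7}$, and it exists if $|m_n|\ge1+5\delta$.
\item[(ii)] If $|m_n|\le\sqrt n\,(\log n)^{-2}$, then at least $(\log n)^{3/4}$ eigenvalues of $\Y_n$ lie in the annulus
\[
 1-(\log n)^{-1/2}\le|\lambda|\le1+4\delta\,.
\]
\end{itemize}
\end{theorem}

\begin{corollary}[Spectral radius]\label{cor:radius}
Uniformly over all entry laws on $\C$,
\[
 \P\left[\Big|\frac{\rho(\Y_n)}{\max(1,|m_n|)}-1\Big|>\frac2{\sqrt{\log n}}\right]\to0\,.
\]
\end{corollary}

\begin{proof}
It suffices to treat an arbitrary sequence of laws. Work on the events of Theorem~\ref{thm:edge}. If $|m_n|\ge1+5\delta$, then $\rho(\Y_n)$ is within $2|m_n|n^{-1/7}$ of $|m_n|$. Otherwise $1-(\log n)^{-1/2}\le\rho(\Y_n)\le1+6\delta$, and we conclude because $\delta=o((\log n)^{-1/2})$.
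\end{proof}

For a symmetric law, only the vanishing rows contribute to $m_n$, so $0\le m_n\le1$. Hence $\rho(\Y_n)\cip1$ for every symmetric law.

\subsection{Explicit limits}\label{subsec:explicit}
In this subsection the entries are copies of a variable $X$ whose law does not depend on $n$. Assume first that, for some $\alpha\in[0,2)$ and some random variable $\Theta$ on the unit circle,
\begin{equation}\label{eq:rv}
 x^\alpha\,\P(|X|>x)\ \text{is slowly varying}\,,\qquad
 \mathcal L\big(X/|X|\ \big|\ |X|>x\big)\to\mathcal L(\Theta)\quad\text{as }x\to\infty\,.
\end{equation}
Let $U\sim\operatorname{Beta}(1-\alpha/2,\alpha/2)$ be independent of $\Theta$, with $U=1$ if $\alpha=0$.

\begin{theorem}[Regularly varying entries]\label{thm:rv}
Under \eqref{eq:rv}, we have $|m_n|=O(n^{1/2-c})$ for some $c>0$, and
\[
 \mu_n\to\mathcal L(\Theta\sqrt U)\,,\qquad \tau_n\to\E[\Theta^2]\,.
\]
If $\alpha<1$, or if $\alpha>1$ and $\E X=0$, then
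\begin{equation}\label{eq:m}
 m_n\to m=\E[\Theta]\;\frac{\Gamma\big((1-\alpha)/2\big)}{\sqrt\pi\;\Gamma(1-\alpha/2)}\,.
\end{equation}
If $\alpha>1$ and $\E X\ne0$, then $|m_n|\to\infty$.
\end{theorem}

When $\alpha=1$, Theorem~\ref{thm:main} shows that $p_n$ converges exactly when $m_n$ has a finite limit. When $X$ is real and symmetric, $m_n\to0$ and $\Theta$ is a uniform sign. The change of variables $w\mapsto w|w|$ then identifies $F_{\mu,\tau}$ with the function $F_\alpha$ of \cite{FHH}. For every law satisfying \eqref{eq:rv}, Theorem~\ref{thm:edge} shows that the $j$-th largest modulus of an eigenvalue tends to one in probability, for each fixed $j\ge2$.

\begin{example}[An outlier for centered entries]
Let $X=\xi-\E\xi$, where $\P(\xi>x)=x^{-5/4}$ for $x\ge1$. Then $\Theta=1$, and one eigenvalue of $\Y_n$ converges in probability to
\[
 \frac{\Gamma(-1/8)}{\sqrt\pi\,\Gamma(3/8)}\approx-2.07\,.
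\]
\end{example}

In the domain of attraction of the normal law, centering can replace the symmetry assumed in \cite{FHH}.

\begin{theorem}[Gaussian boundary case]\label{thm:dan}
Let $X$ be real, centered and not identically zero, and suppose that $\E[X^2;|X|\le x]$ is slowly varying. Then $m_n\to0$ and $(\mu_n,\tau_n)\to(\delta_0,1)$. Consequently, with i.i.d.\ standard real Gaussian variables $(g_k)$,
\[
 p_n\cid\sqrt{1-z^2}\,\exp\Big(-\sum_{k\ge1}\frac{z^k}{\sqrt k}\,g_k\Big)\,.
\]
\end{theorem}

\subsection{Open questions}
\begin{itemize}
\item We do not determine the second largest eigenvalue when $|m_n|>\sqrt n(\log n)^{-2}$. For a fixed entry law we expect its modulus to be $\sigma_n+o(1)$ in probability.
\item We have not optimized the logarithmic exponents. What is the best rate in Corollary~\ref{cor:radius} that holds uniformly over all laws?
\end{itemize}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:factor}}\label{sec:main_proof}

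\subsection{Removing the row sums}
We first bound the second moment of a row sum in terms of its mean. Moment bounds for self-normalized sums with a fixed law go back to \cite{GGM}; we need one that is uniform in the law.

\begin{lemma}[Row sums]\label{lem:student}
For every entry law, $v_n\le2\sqrt n\,|m_n|+10\,n^{2/3}$.
\end{lemma}

\begin{proof}
For $i=1,2$, let $T_i=\sum_jX_{ij}$, $V_i^2=\sum_j|X_{ij}|^2$ and $t_i=T_i/V_i$, with the convention $0/0=0$. Put $u=\E|t_1|^2$ and $D^2=|T_1-T_2|^2/(V_1^2+V_2^2)$. Exchanging $X_{1j}$ and $X_{2j}$ for a single $j$ preserves the joint law and the denominator of $D^2$. The cross terms in $\E D^2$ therefore vanish, and
\[
 \E D^2=\E\,\frac{\sum_j|X_{1j}-X_{2j}|^2}{V_1^2+V_2^2}\le2\,.
\]
On the event $\mathcal B=\{\re(t_1\ol{t_2})<|t_1t_2|/2\}$ we have
\[
 2|T_1-T_2|^2\ge|T_1|^2+|T_2|^2=|t_1|^2V_1^2+|t_2|^2V_2^2\,,
\]
so $\min(|t_1|,|t_2|)^2\le2D^2$. Since $\E\max(|t_1|,|t_2|)^2\le2u$, the Cauchy--Schwarz inequality gives $\E[|t_1t_2|;\mathcal B]\le2\sqrt{2u}$. We take expectations in $|t_1t_2|\le2\re(t_1\ol{t_2})+3|t_1t_2|\1_{\mathcal B}$ and use $|t_1|\le\sqrt n$ to obtain
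\[
 u^2/n\le(\E|t_1|)^2\le2|\E t_1|^2+9\sqrt u\,.
\]
Thus $u\le2\sqrt n\,|\E t_1|$ or $u\le(18n)^{2/3}\le7n^{2/3}$. Finally, $s_1=t_1+\1_{\{V_1=0\}}$ gives $v_n\le u+1$ and $|\E t_1|\le|m_n|+1$.
\end{proof}

Write $\tilde p_n(z)=\det(\bfI-z\A_n)=\sum_{k\ge0}\Delta_kz^k$.

\begin{lemma}[Second moments of the coefficients]\label{lem:second}
We have $\E|\Delta_k|^2\le1$ for all $k$. Moreover,
\[
 p_n(z)-(1-m_nz)\,\tilde p_n(z)=\sum_{k\ge1}D_kz^k\qquad\text{with}\qquad\E|D_k|^2\le k\,v_n/n\,.
\]
\end{lemma}

\begin{proof}
The function $f(\mathbf u)=\det(\bfI-z\A_n-\frac zn\mathbf u\one^\top)$ is affine on $\C^n$. Since $\A_n\one=0$,
\[
 f(m_n\one)=\det(\bfI-z\A_n)\det\big(\bfI-\tfrac{zm_n}{n}\one\one^\top\big)=(1-m_nz)\,\tilde p_n(z)\,.
\]
Let $\mathbf s=(s_i)_{i\in[n]}$ and $\B_n=\A_n+\frac1n(\mathbf s-m_n\one)\one^\top$. The identity $f(\mathbf s)-f(m_n\one)=f(\mathbf s-m_n\one)-f(0)$ reads
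\[
 p_n(z)-(1-m_nz)\,\tilde p_n(z)=\det(\bfI-z\B_n)-\det(\bfI-z\A_n)\,.
\]
In terms of principal minors, we get
\[
 \Delta_k=(-1)^k\sum_{|I|=k}\det\A_I\,,\qquad D_k=(-1)^k\sum_{|I|=k}(\det\B_I-\det\A_I)\,.
\]
Exchangeability and \eqref{eq:rows} give $\E[A_{1j}\mid s_1]=0$, so the rows of $\A_n$ and $\B_n$ are centered. A minor is linear in each of its rows. Hence the terms of each sum above are orthogonal in $\mathrm L^2$.

With $c=\sigma_n^2/(n-1)$ and $\gamma=\E|s_1-m_n|^2\le v_n$, the same facts give
\[
 \E[A_{1j}\ol{A_{1l}}]=\E[B_{1j}\ol{A_{1l}}]=c\Big(\1_{\{j=l\}}-\frac1n\Big)\,,\qquad
 \E[B_{1j}\ol{B_{1l}}]=c\Big(\1_{\{j=l\}}-\frac1n\Big)+\frac\gamma{n^2}\,.
\]
If $M,M'$ are $k\times k$ matrices whose pairs of corresponding rows are i.i.d., then expanding both determinants yields Andr\'eief's identity
\[
 \E[\det M\,\ol{\det M'}]=k!\,\det\big(\E[M_{1j}\ol{M'_{1l}}]\big)_{j,l}\,.
\]
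In dimension $k$ we have $\det(c\bfI+t\one\one^\top)=c^{k-1}(c+kt)$. Thus, for $1\le k\le n$,
\[
 \E|\Delta_k|^2=(n)_k\,c^k\Big(1-\frac kn\Big)=(n-1)_k\,c^k\le1\,,\qquad
 \E|D_k|^2=(n)_k\,c^{k-1}\,\frac{k\gamma}{n^2}\le\frac{k\gamma}n\,.
\]
For $k>n$ both coefficients vanish.
\end{proof}

\subsection{Two estimates on cycle sums}
For $a+b\ge1$, let $\kappa^{(n)}_{a,b}=n\,\E[A_{11}^a\ol{A_{11}}{}^{\,b}]$. By \eqref{eq:rows},
\[
 \kappa^{(n)}_{1,0}=\kappa^{(n)}_{0,1}=0\,,\qquad\kappa^{(n)}_{1,1}=\sigma_n^2\,,\qquad|\kappa^{(n)}_{a,b}|\le1\,.
\]
The next two propositions are proved in Section~\ref{sec:cycles}. The first is an analog of the product formula of \cite{FHH} that needs no symmetry and allows the lengths to grow.

\begin{proposition}[Moments of cycle sums]\label{prop:moments}
Fix $\ell\ge1$. For $t\in[\ell]$, let $T_t$ be either $S^{(n)}_{q_t,j_t}$ or its conjugate, where $q_t\le K$ and $j_t\ge1$. There is a constant $C_\ell$ such that, uniformly in these choices,
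\[
 \E\prod_{t=1}^\ell T_t=\sum_{\Pi}\prod_{B\in\Pi}\theta(B)+O\big(K^{C_\ell}/n\big)\,,
\]
where $\Pi$ runs over the set partitions of $[\ell]$. Here $\theta(B)=0$ unless all $q_t$, $t\in B$, have a common value $q$. In that case $\theta(B)=(\kappa^{(n)}_{a,b})^q/q$, where $a$ and $b$ are the sums of the $j_t$ over the unconjugated and the conjugated factors in $B$, respectively.
\end{proposition}

Taking $\ell=2$ and computing as in \eqref{eq:Zbound}, we get for large $n$
\begin{equation}\label{eq:Znbound}
 \E|Z^{(n)}_k|^2\le6k\log(ek)\,,\qquad 1\le k\le K\,.
\end{equation}

\begin{proposition}[Approximate Newton identity]\label{prop:newton}
Define $E_k$ by
\[
 z\,\tilde p_n'(z)+z\,L_n'(z)\,\tilde p_n(z)=\sum_{k\ge1}E_kz^k\,.
\]
There is a constant $C$ such that $\E|E_k|^2\le K^C/n$ for all $k\le K$ and all large $n$.
\end{proposition}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
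Let $r=1-\delta$ and
\[
 L^*=\sum_{k\le K}\frac{r^k}k|Z^{(n)}_k|\,,\qquad E^*=\sum_{k\ge1}|E_k|r^{k-1}\,,\qquad D^*=\sum_{k\ge1}|D_k|r^{k-1}\,.
\]
The function $\tilde p_ne^{L_n}$ equals one at the origin, and its derivative is $e^{L_n}\sum_kE_kz^{k-1}$. Hence $|\tilde p_ne^{L_n}-1|\le|z|e^{L^*}E^*$ for $|z|\le r$. By Lemma~\ref{lem:second},
\[
 z\,h_n=(1-m_nz)(\tilde p_ne^{L_n}-1)+e^{L_n}\sum_{k\ge1}D_kz^k\,,
\]
so that
\begin{equation}\label{eq:hbound}
 \sup_{|z|\le r}|h_n(z)|\le e^{L^*}\big((1+|m_n|)E^*+D^*\big)\,.
\end{equation}

We estimate the three sums in turn. By \eqref{eq:Znbound},
\[
 \E L^*\le\sqrt{6\log(eK)}\,\sum_{k\ge1}k^{-1/2}e^{-\delta k}=O\big((\log n)^{7/8}\sqrt{\log\log n}\big)\,.
\]
Thus $L^*\le(\log n)^{9/10}$ with high probability, and then $e^{L^*}=n^{o(1)}$.

For $k>K$ we have $E_k=k\Delta_k+\sum_{j\le K}Z_j^{(n)}\Delta_{k-j}$, so $\E|E_k|=O(k^2)$ by Lemma~\ref{lem:second} and \eqref{eq:Znbound}. These terms contribute $O(\delta^{-3}e^{-\delta K/2})=O(1/n)$ to $\E E^*$, because $\delta K\ge(\log n)^{5/4}$. Together with Proposition~\ref{prop:newton}, this gives $\E E^*\le n^{-1/2+o(1)}$.

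Lemma~\ref{lem:student} gives $\sqrt{v_n/n}\le4(1+|m_n|)n^{-1/6}$. Lemma~\ref{lem:second} then yields $\E D^*\le4(1+|m_n|)n^{-1/6}\delta^{-2}$. The theorem follows from \eqref{eq:hbound} and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $(\mu_n,\tau_n)\to(\mu,\tau)$. Then $\kappa^{(n)}_{a,b}\to\kappa_{a,b}$ for all $a+b\ge1$, since $x^a\ol x^{\,b}|x|^{-2}$ extends continuously by zero at the origin when $a+b\ge3$. By Proposition~\ref{prop:moments}, \eqref{eq:cumulants} and the moment--cumulant formula, the mixed moments of the $S^{(n)}_{q,j}$ and their conjugates converge to those of the $S_{q,j}$. The latter have exponential moments, so the finite-dimensional distributions converge.

By \eqref{eq:Zbound} and \eqref{eq:Znbound}, the tails of $L_n$ and of $\sum_kz^kZ_k/k$ are small in mean, uniformly on compact subsets of $\D$ and in large $n$. Hence $e^{-L_n}\cid F_{\mu,\tau}$. Theorem~\ref{thm:factor} and Slutsky's lemma give the limits of $p_n$ in (i) and (ii). By Newton's identities, $\Tr[\Y_n^k]$ is a fixed polynomial in the coefficients of $p_n$, namely the $k$-th Taylor coefficient of $-zp_n'/p_n$. This gives the limits of the traces.

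For (iii), we have $\Tr\Y_n=-p_n'(0)$. It therefore remains to show that convergence of $\Tr\Y_n$ implies the hypothesis of (i). The $Y_{ii}$ are independent, with $\E Y_{ii}=m_n/n$ and $\E|Y_{ii}|^2=1/n$. So $\E|\Tr\Y_n-m_n|^2\le1$, and tightness of $\Tr\Y_n$ forces $(m_n)$ to be bounded. If $(m,\mu,\tau)$ is a limit point of $(m_n,\mu_n,\tau_n)$, then by (i) the limit law of $\Tr\Y_n$ is that of $m+S_{1,1}$. By \eqref{eq:cumulants}, this law has mean $m$ and higher cumulants $\kappa_{a,b}$. It thus determines $(m,\mu,\tau)$, and the limit point is unique.
\end{proof}

\section{Cycle sums: proof of Propositions \ref{prop:moments} and \ref{prop:newton}}\label{sec:cycles}

\subsection{Moments of entries in $\A_n$}
The vanishing of the row sums of $\A_n$ replaces symmetry through the following bound.

\begin{lemma}[Mixed moments in a row]\label{lem:row}
Let $j_1,\dots,j_d\in[n]$ be distinct, and let $f_1,\dots,f_d$ be monomials $x^a\ol x^{\,b}$ with $a+b\ge1$. Then
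\[
 \Big|\E\prod_{t=1}^df_t(A_{1j_t})\Big|\le\frac{d!}{(n)_d}\,.
\]
\end{lemma}

\begin{proof}
M\"obius inversion on the set partitions $\Pi$ of $[d]$ gives
\[
 \sum_{i_1,\dots,i_d\text{ distinct}}\ \prod_{t=1}^df_t(A_{1i_t})=\sum_\Pi\prod_{B\in\Pi}\Big((-1)^{|B|-1}(|B|-1)!\sum_{i=1}^n\prod_{t\in B}f_t(A_{1i})\Big)\,.
\]
By \eqref{eq:rows}, each inner sum vanishes if its degree is one, and has modulus at most one otherwise. The right-hand side is thus bounded by $\sum_\Pi\prod_B(|B|-1)!=d!$. By exchangeability, the $(n)_d$ terms on the left have the same expectation.
\end{proof}

\subsection{Overlapping cycles}
A \textit{configuration} $\Gamma$ is a possibly empty set of vertex-disjoint cycles. We write $c(\Gamma)$ for the number of its cycles, $|\Gamma|$ for their total length, and $w(\Gamma)$ for the product of their weights. A single cycle is also regarded as a configuration.

To a tuple $\boldsymbol\Gamma=(\Gamma_1,\dots,\Gamma_\ell)$ of configurations we associate their union $H$, a directed graph in which each edge is counted once. Let $e(H)$ be its number of edges. Its \textit{excess} $x(H)$ is $e(H)$ minus its number of vertices. All in-degrees $d_i^-$ and out-degrees $d_i^+$ of $H$ lie between $1$ and $\ell$, and
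\begin{equation}\label{eq:excess}
 x(H)=\sum_i(d_i^+-1)=\sum_i(d_i^--1)\,.
\end{equation}
In particular, $x(H)=0$ if and only if any two cycles occurring in $\boldsymbol\Gamma$ are equal or vertex-disjoint.

\begin{lemma}[Overlaps are negligible]\label{lem:overlap}
Fix $\ell$. For each tuple $\boldsymbol\Gamma$ with $|\Gamma_t|\le K$ for all $t\in[\ell]$, let $M(\boldsymbol\Gamma)$ be a monomial in the entries of $\A_n$ and their conjugates. Suppose that it involves the entry $(i,j)$ exactly when $(i,j)$ is an edge of $H$. Then there is a constant $C_\ell$, depending only on $\ell$, such that for large $n$
\[
 \sum_{\boldsymbol\Gamma\,:\,x(H)\ge1}|\E M(\boldsymbol\Gamma)|\le K^{C_\ell}/n\,.
\]
\end{lemma}

\begin{proof}
For $d\le\ell\le n/2$ we have $d!/(n)_d\le(2\ell)^{d-1}n^{-d}$. Independence of the rows, Lemma~\ref{lem:row} and \eqref{eq:excess} give
\begin{equation}\label{eq:Mbound}
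 |\E M(\boldsymbol\Gamma)|\le(2\ell)^{x(H)}\,n^{-e(H)}\,.
\end{equation}
Color each edge of $H$ by the set of indices $t$ such that $\Gamma_t$ uses it. The colored graph determines $\boldsymbol\Gamma$. We count the colored graphs of a given excess $x\ge1$, with a weight $1/n$ for each edge.

Call $i$ a \textit{branch vertex} if $d_i^+\ge2$ or $d_i^-\ge2$. By \eqref{eq:excess}, the number $b$ of branch vertices satisfies $1\le b\le2x$, and their out-degrees add up to $b+x$. The edges of $H$ therefore split into two kinds of pieces:
\begin{itemize}
\item $b+x$ directed paths, possibly closed, which start and end at branch vertices and have no branch vertex in their interior;
\item cycles that contain no branch vertex.
\end{itemize}
At a non-branch vertex, $\Gamma_t$ uses the incoming edge if and only if it uses the outgoing edge. So each piece has a single color, and in particular it has at most $K$ edges.

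There are $(n)_q/q$ cycles of length $q$. The total weight of all sets of colored cycles of length at most $K$ is thus at most
\[
 \prod_{|C|\le K}\big(1+n^{-|C|}\big)^{2^\ell}\le\exp\Big(2^\ell\sum_{q\le K}\frac1q\Big)\le(eK)^{2^\ell}\,.
\]
The branch vertices can be chosen in at most $n^b$ ways, and $b\le\ell K$. A path is then specified by its endpoints, its color, its length $l\le K$ and its $l-1$ interior vertices. The total weight of the choices for one path is at most $J/n$, where $J=2^\ell\ell^2K^3$. The branch vertices and the paths together have total weight at most
\[
 \sum_{b=1}^{2x}n^b(J/n)^{b+x}\le2x\,(J^3/n)^x\,.
\]
By \eqref{eq:Mbound}, the sum in the lemma is at most $(eK)^{2^\ell}\sum_{x\ge1}2x\,(2\ell J^3/n)^x$. The claim follows since $J^3/n\to0$.
\end{proof}

\subsection{Proof of the propositions}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Expand the product as a sum over tuples of cycles $(C_1,\dots,C_\ell)$ with $|C_t|=q_t$. Lemma~\ref{lem:overlap} bounds the contribution of the tuples with positive excess.

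In each remaining tuple, any two cycles are equal or disjoint. Equality of cycles defines a partition $\Pi$ of $[\ell]$, and the lengths in each block $B$ have a common value $q_B$. A partition with this property arises from $(n)_Q/\prod_Bq_B$ tuples, where $Q=\sum_Bq_B\le\ell K$. By independence of the rows, each of them contributes $\prod_B(\kappa^{(n)}_{a,b}/n)^{q_B}$, with $a$ and $b$ attached to $B$ as in the statement. We conclude using $(n)_Q=n^Q(1+O(K^2/n))$ and $|\kappa^{(n)}_{a,b}|\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:newton}]
We compute with formal power series, starting from the Leibniz expansion
\[
 \tilde p_n(z)=\sum_\Gamma(-1)^{c(\Gamma)}w(\Gamma)z^{|\Gamma|}\,.
\]
For a cycle $C$, let $u_C=w(C)z^{|C|}$. Say that $\Gamma$ \textit{crosses} $C$ if it contains a cycle that meets $C$ and differs from $C$. Let $P_C$ be the part of the expansion coming from configurations disjoint from $C$, and let $R_C$ be the part coming from those that cross $C$. The remaining configurations contain $C$ and contribute $-u_CP_C$. Therefore
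\[
 \tilde p_n=(1-u_C)P_C+R_C\,,\qquad z\,\tilde p_n'=-\sum_C|C|\,u_CP_C\,,
\]
where the second identity uses $|\Gamma|=\sum_{C\in\Gamma}|C|$. Up to order $z^K$, the series $zL_n'(z)$ agrees with $\sum_C|C|\,u_C/(1-u_C)$. Up to that order, we obtain
\[
 z\,\tilde p_n'+z\,L_n'\,\tilde p_n=\sum_C|C|\,\frac{u_C}{1-u_C}\,R_C\,.
\]
For $k\le K$ this means that
\[
 E_k=\sum_{(C,\Gamma)}|C|\,(-1)^{c(\Gamma)}\,w(C)^{(k-|\Gamma|)/|C|}\,w(\Gamma)\,.
\]
The sum runs over the pairs such that $\Gamma$ crosses $C$ and $(k-|\Gamma|)/|C|$ is a positive integer. Consequently $|E_k|^2$ is a sum over quadruples $(C,\Gamma,C',\Gamma')$ of configurations of size at most $K$. Each quadruple occurs at most once, has positive excess, and has a coefficient of modulus at most $K^2$. Lemma~\ref{lem:overlap} with $\ell=4$ completes the proof.
\end{proof}

\section{Extreme eigenvalues: proof of Theorem \ref{thm:edge}}\label{sec:edge}

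Let $W$ be the set of integers $k$ with $(\log n)^{3/2}\le k\le1/\delta$. We first show that some $Z_k^{(n)}$ with $k\in W$ is large, and then compare it with a power sum of eigenvalues.

\begin{lemma}[Long cycles]\label{lem:long}
If $|m_n|\le\sqrt n(\log n)^{-2}$, then $(\log n)^{-3/4}\max_{k\in W}|Z^{(n)}_k|\cip\infty$.
\end{lemma}

\begin{proof}
We drop the superscript $(n)$. Let $\omega=\sum_{k\in W}1/k$, so that $\omega\sim\frac14\log\log n\to\infty$. Set
\[
 Q=\sum_{k\in W}|S_{k,1}|^2\,,\qquad R=\sum_{k\in W}\frac{\ol{S_{k,1}}}{k}\sum_{q|k,\ q<k}q\,S_{q,k/q}\,.
\]
Then $Q+R=\sum_{k\in W}\ol{S_{k,1}}\,Z_k/k$. We compute moments with Proposition~\ref{prop:moments}. The errors add up to $o(1)$, since the number of terms is bounded by a power of $K$. A block that consists of a single factor $S_{k,1}$ or $\ol{S_{k,1}}$ has $\theta(B)=0$.

By Lemma~\ref{lem:student}, $1-\sigma_n^2=v_n/n=o(\delta)$, so $\sigma_n^{2k}\to1$ uniformly on $W$. Hence
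\[
 \E Q=\sum_{k\in W}\sigma_n^{2k}/k+o(1)\sim\omega\,.
\]
In $\E[|S_{k,1}|^2|S_{l,1}|^2]$ with $k\ne l$, the only contributing partition pairs each factor with its conjugate. For $k=l$ there are two more pairings and the one-block partition, each contributing at most $1/k$ in modulus. Thus $\operatorname{Var}Q\le3\omega+o(1)$, and $Q/\omega\cip1$.

Next expand $\E|R|^2$ as a double sum over $k,l\in W$. If $k\ne l$, only one factor has cycle length $\max(k,l)$. It must form a block by itself, so the main term vanishes. If $k=l$, the two factors of length $k$ must form a block, which contributes $\sigma_n^{2k}/k$. The other two factors, summed over the proper divisors, are bounded as in \eqref{eq:Zbound}. Therefore
\[
 \E|R|^2\le\sum_{k\in W}\frac{5k\log(ek)}{k^3}+o(1)\to0\,.
\]
Finally, the Cauchy--Schwarz inequality gives
\[
 |Q+R|\le\max_{k\in W}|Z_k|\cdot Q^{1/2}\Big(\sum_{k\in W}k^{-2}\Big)^{1/2}\,,
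\]
and $\sum_{k\in W}k^{-2}\sim(\log n)^{-3/2}$. So $\max_{k\in W}|Z_k|\ge\frac12\sqrt\omega\,(\log n)^{3/4}$ with high probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Work on the event of Theorem~\ref{thm:factor}, with $n$ large. Choose $t\in\{1-\delta,1-3\delta\}$ at distance at least $\delta$ from $1/|m_n|\in(0,\infty]$. Note that $1/t\le1+4\delta$. Distinguishing $|m_n|\le1/2$ from $|m_n|>1/2$, we see that $|1-m_nz|\ge\delta(1+|m_n|)/3$ on $|z|=t$. Hence
\begin{equation}\label{eq:rouche}
 \Big|\frac{z\,h_n(z)}{1-m_nz}\Big|\le n^{-1/8}\,,\qquad|z|=t\,.
\end{equation}

(i) By \eqref{eq:factor}, \eqref{eq:rouche} and Rouch\'e's theorem, $p_n$ has no zero on $|z|=t$. In $|z|<t$ it has one zero if $|m_n|>1/t$, and none otherwise. If $1/\lambda$ is such a zero, then \eqref{eq:factor} gives $\lambda=m_n-h_n(1/\lambda)$, so $|\lambda-m_n|\le(1+|m_n|)n^{-1/7}$. When $|m_n|\ge1+5\delta$, the zero exists and this bound forces $|\lambda|>1+4\delta$.

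(ii) By \eqref{eq:rouche}, near the circle $|z|=t$ we can write $p_n=(1-m_nz)e^{-L_n+g}$, where $g$ is holomorphic and $|g|\le2n^{-1/8}$ on the circle. Taking logarithmic derivatives gives
\[
 \sum_\lambda\frac\lambda{1-\lambda z}=\frac{m_n}{1-m_nz}+L_n'(z)-g'(z)\,,
\]
where $\lambda$ runs over the eigenvalues of $\Y_n$. For $k\ge1$ and $|\lambda|\ne1/t$,
\[
 \frac1{2\pi i}\oint_{|z|=t}\frac{\lambda\,z^{-k}}{1-\lambda z}\dint z=\lambda^k\,\1_{\{|\lambda|<1/t\}}\,.
\]
Integrating the term with $g'$ by parts, we find for $1\le k\le K$
\[
 \Big|\sum_{|\lambda|<1/t}\lambda^k-m_n^k\1_{\{|m_n|<1/t\}}-Z_k^{(n)}\Big|\le2k\,t^{-k}n^{-1/8}\,.
\]
Let $\varepsilon=(\log n)^{-1/2}$, and let $N$ be the number of eigenvalues with $1-\varepsilon\le|\lambda|<1/t$. For $k\in W$ we have $t^{-k}\le e^4$ and $n(1-\varepsilon)^k\le1$. It follows that
\[
 \max_{k\in W}|Z^{(n)}_k|\le e^4(N+2)+1\,.
\]
Lemma~\ref{lem:long} now shows that $N\ge(\log n)^{3/4}$ with high probability.
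\end{proof}

\section{Explicit limits: proof of Theorems \ref{thm:rv} and \ref{thm:dan}}\label{sec:explicit}

\subsection{Moments of a single entry}
Let $\beta^{(n)}_{a,b}=n\,\E[Y_{11}^a\ol{Y_{11}}{}^{\,b}]$ and $d=a+b\ge1$. In particular, $m_n=\beta^{(n)}_{1,0}$. For $d\ge2$ and $x,y\in\ol\D$, we have $|x^a\ol x^{\,b}-y^a\ol y^{\,b}|\le d(|x|+|y|)|x-y|$. Summing over the first row gives
\begin{equation}\label{eq:compare}
 |\beta^{(n)}_{a,b}-\kappa^{(n)}_{a,b}|\le2d\sqrt{v_n/n}\,,\qquad d\ge2\,.
\end{equation}
By Lemma~\ref{lem:student}, this tends to zero when $m_n=o(\sqrt n)$.

We evaluate $\beta^{(n)}_{a,b}$ by the Laplace transform method, which is standard for self-normalized sums; see for instance \cite{AT}. The limit law of the row sum itself was studied in \cite{LMRS}. Let
\[
 \varphi(t)=\E e^{-t|X|^2}\,,\qquad R_{a,b}(t)=\frac{t^{d/2}\,\E[X^a\ol X^{\,b}e^{-t|X|^2}]}{t\,\E[|X|^2e^{-t|X|^2}]}\,.
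\]
Apply the identity $\Gamma(d/2)V^{-d}=\int_0^\infty t^{d/2-1}e^{-tV^2}\dint t$ to the norm $V$ of the first row. For every fixed $t_0>0$, we get
\begin{equation}\label{eq:laplace}
 \beta^{(n)}_{a,b}=\frac1{\Gamma(d/2)}\int_0^{t_0}R_{a,b}(t)\,\big(-\varphi^n\big)'(t)\dint t+o(1)\,.
\end{equation}
Indeed, the range $t>t_0$ contributes at most $n\varphi(t_0)^{n-1}$, and a vanishing row contributes $\P(X=0)^n$. The weight $(-\varphi^n)'$ is nonnegative, and its integral over $(0,t_0)$ is $1-\varphi(t_0)^n\to1$. So if $R_{a,b}(t)\to R$ as $t\downarrow0$, then $\beta^{(n)}_{a,b}\to R/\Gamma(d/2)$.

We use two standard facts \cite[Section 1.5]{BGT} about a function $f\ge0$ that is bounded on bounded sets and regularly varying with index $-\alpha\le0$. Karamata's theorem states that $\int_0^xu^{p-1}f(u)\dint u\sim x^pf(x)/(p-\alpha)$ for $p>\alpha$. Potter's bounds imply that, for each $\eta>0$, we have $f(ux)/f(x)\le C_\eta\max(u^{-\alpha-\eta},u^{-\alpha+\eta})$ for all $u>0$ and all large $x$.

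\subsection{Regularly varying entries}

\begin{proof}[Proof of Theorem~\ref{thm:rv}]
Take $X=X_{11}$. Let $\ol F(x)=\P(|X|>x)$, $\vartheta=X/|X|$ and $M=\max_{2\le j\le n}|X_{1j}|$. By exchangeability and the positivity of $\ol F$,
\begin{equation}\label{eq:max}
 n\,\E\ol F(M)=n\,\P(|X|>M)\le1\,,\qquad n\,\P(M\le x_0)\to0\quad\text{for every }x_0\,.
\end{equation}
Fix $p$ with $\max(1,\alpha)<p<2$. By Karamata's theorem, $\E\min(1,|X|/x)^p=O(\ol F(x))$. Since $|Y_{11}|\le\min(1,|X|/M)$ when $M>0$, \eqref{eq:max} gives $n\E|Y_{11}|^p=O(1)$. Hence $|m_n|\le n\E|Y_{11}|=O(n^{1-1/p})$, which is the first assertion.

We claim that
\begin{equation}\label{eq:claim}
 \beta^{(n)}_{a,b}\to\E[\Theta^a\ol\Theta^{\,b}]\;\frac{\Gamma((d-\alpha)/2)}{\Gamma(d/2)\,\Gamma(1-\alpha/2)}
\end{equation}
if $d>\alpha$, and also if $d=1<\alpha$ and $\E X=0$. For $(a,b)=(1,0)$ this is \eqref{eq:m}. For $d\ge2$ the ratio of Gamma functions equals $\E[U^{d/2-1}]$. By \eqref{eq:compare}, the claim then gives the limits of $\tau_n=\kappa^{(n)}_{2,0}$ and of the moments $\kappa^{(n)}_{a+1,b+1}$ of $\mu_n$.

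\textit{Proof of \eqref{eq:claim} for $\alpha>0$.} Let $g(u)=u^de^{-u^2}$ if $d>\alpha$, and $g(u)=u(e^{-u^2}-1)$ if $d=1<\alpha$ and $\E X=0$. With $x=t^{-1/2}$, the numerator of $R_{a,b}(t)$ is in both cases
\[
 \E\big[\vartheta^a\ol\vartheta^{\,b}g(|X|/x)\big]=\int_0^\infty g'(u)\,\E\big[\vartheta^a\ol\vartheta^{\,b};|X|>ux\big]\dint u\,.
\]
The functions $|g'(u)|u^{-\alpha\pm\eta}$ are integrable for small $\eta$. By \eqref{eq:rv}, Potter's bounds and dominated convergence, the numerator divided by $\ol F(x)$ tends to
\[
 \E[\Theta^a\ol\Theta^{\,b}]\int_0^\infty g'(u)u^{-\alpha}\dint u=\E[\Theta^a\ol\Theta^{\,b}]\;\frac\alpha2\,\Gamma\Big(\frac{d-\alpha}2\Big)\,.
\]
The denominator of $R_{a,b}$ is the case $a=b=1$, so it is asymptotic to $\frac\alpha2\Gamma(1-\alpha/2)\ol F(x)$. Now \eqref{eq:claim} follows from \eqref{eq:laplace}.

\textit{Proof of \eqref{eq:claim} for $\alpha=0$.} Let $\mathcal E=\{|X|>M\}$. By Karamata's theorem,
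\[
 \E\big[|X|/x;\,|X|\le x\big]=\frac1x\int_0^x\ol F(u)\dint u-\ol F(x)=o(\ol F(x))\,.
\]
With \eqref{eq:max}, this gives $n\E[|Y_{11}|;\mathcal E^c]\to0$. Since $n\E|Y_{11}|^2=1$ and $n\P(\mathcal E)\le1$, we deduce that $n\P(\mathcal E)\to1$ and $n\E[1-|Y_{11}|^2;\mathcal E]\to0$. Therefore $\beta^{(n)}_{a,b}=n\E[\vartheta^a\ol\vartheta^{\,b};\mathcal E]+o(1)$. Conditioning on $M$ and using \eqref{eq:rv} and \eqref{eq:max}, we obtain the limit $\E[\Theta^a\ol\Theta^{\,b}]$.

It remains to consider $\alpha>1$ with $\E X\ne0$. The numerator of $R_{1,0}(t)$ is then $(1+o(1))\,\E[X]/x$, and $x\ol F(x)\to0$. Thus $\re(R_{1,0}(t)/\E X)\to\infty$ as $t\downarrow0$, and \eqref{eq:laplace} gives $|m_n|\to\infty$.
\end{proof}

\subsection{Domain of attraction of the normal law}

\begin{proof}[Proof of Theorem~\ref{thm:dan}]
Let $f(x)=\E[X^2;|X|\le x]$, $\psi(u)=\min(u,1/u)$ and $x=t^{-1/2}$. We have $\E[X^2e^{-tX^2}]\ge f(x)/e$. Both $(1-e^{-u^2})/u$ and $u^2e^{-u^2}$ are at most $\psi(u)$. Using $\E X=0$, we get
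\[
 \max\big(|R_{1,0}(t)|,R_{2,2}(t)\big)\le\frac{e\,\E[X^2\psi(|X|/x)]}{f(x)}=-e\int_0^\infty\psi'(u)\frac{f(ux)}{f(x)}\dint u\,.
\]
By Potter's bounds and dominated convergence, the right-hand side tends to $-e\int_0^\infty\psi'=0$. So \eqref{eq:laplace} gives $m_n\to0$ and $\beta^{(n)}_{2,2}\to0$.

Lemma~\ref{lem:student} and \eqref{eq:compare} now show that $\tau_n=\sigma_n^2\to1$ and $\int|y|^2\mu_n(\mathrm dy)\to0$. Thus $(\mu_n,\tau_n)\to(\delta_0,1)$. For this pair $\Lambda=0$, and Definition~\ref{def:family} gives $Z_k=\sqrt k\,g_k+\1_{\{2|k\}}$. The limit of $p_n$ follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
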